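\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Current Density Impedance Imaging of a Measurable Anisotropic Conductivity in an Unknown Conformal Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We recover a fully anisotropic conductivity, assumed only bounded and measurable, from finitely many interior currents $J_i$ in a domain in $\R^n$, $n\ge2$. The only internal datum is the symmetric matrix $\sum_iJ_iJ_i^T$, which has as many entries as the unknown. The potentials form the unique minimizer of a convex weighted total variation built from this matrix, and the conductivity is then given by an algebraic formula. In the plane this holds for every conductivity and any four voltages that are independent modulo constants. In any dimension it holds for almost every choice of $n(n+1)/2+1$ voltages when unique continuation is available. Without unique continuation, the same number of explicit polynomial voltages (seven in $\R^3$) determines $\sigma+tI$, for every bounded measurable $\sigma\ge0$ and all but countably many $t>0$. The known term $tI$ is the displacement contribution in a body of constant permittivity.
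\end{abstract}

\section{Introduction}

The conductivity of living tissue depends on direction, and it jumps from one tissue to the next. Current Density Impedance Imaging (CDII) seeks to recover it from currents measured inside the body by magnetic resonance. Hoell, Moradifam and Nachman \cite{HMN} gave a variational method for this problem when the conductivity is H\"older continuous and already known up to a scalar factor, its conformal class having been inferred from diffusion tensor imaging. In this paper we give a variational method that needs neither the conformal class nor any regularity.

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain with connected boundary. A \emph{conductivity} is a measurable real symmetric matrix function $\sigma$ with $K^{-1}I\le\sigma\le KI$ for some $K$. Real voltages $f=(f_1,\dots,f_N)$ in $H^{1/2}(\partial\Omega)$ produce potentials $U=(u_1,\dots,u_N)$ in $H^1(\Omega)$ and currents $J_i$ by
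\begin{equation}\label{bvp}
\nabla\cdot\sigma\nabla u_i=0\ \text{ in }\Omega,\qquad u_i|_{\partial\Omega}=f_i,\qquad J_i=-\sigma\nabla u_i .
\end{equation}
Our internal datum is
\begin{equation}\label{data}
H=\sum_{i=1}^NJ_iJ_i^T .
\end{equation}
Whatever is determined by $(f,H)$ is of course determined by the voltages and the currents themselves.

\subsection{Background and Motivation}

Boundary measurements cannot solve this problem. They determine a smooth anisotropic medium only up to a change of variables \cite{OA1}, and in three dimensions they need not determine even a scalar bounded measurable conductivity \cite{OA2}.

With interior data, Nachman, Tamasan and Timonov \cite{NTT} recovered a scalar conductivity from the magnitude of one current by solving a weighted least gradient problem. The anisotropic form of their result is the following.

\begin{theorem}[\cite{HMN}]\label{old}
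Suppose that $\partial\Omega$ and a single voltage $f$ are $C^{1,\alpha}$, that $\sigma=c\sigma_0$ with $c,\sigma_0\in C^\alpha(\overline\Omega)$, and that $J\ne0$ a.e. Put $a=(\sigma_0^{-1}J\cdot J)^{1/2}$. Among the functions in $W^{1,1}\cap C(\overline\Omega)$ with boundary value $f$ and a.e.\ nonzero gradient, the potential $u$ is the only minimizer of $\int_\Omega a(\sigma_0\nabla v\cdot\nabla v)^{1/2}$. Moreover $c=a(\sigma_0\nabla u\cdot\nabla u)^{-1/2}$.
\end{theorem}

For an unknown conformal class, the closest work is that of Bal, Guo and Monard. In \cite{BGM1} they reconstruct a tensor from $n+2$ currents by treating $\operatorname{curl}(\sigma^{-1}J_i)=0$ as a system of linear constraints. Their formulas differentiate the currents and require rank conditions on the derivatives. These conditions are verified locally for $C^{1,\alpha}$ tensors, and globally for tensors near a constant and their push-forwards. In the plane they obtain a global result for $H^{5+\epsilon}$ tensors, with four voltages chosen in terms of the unknown \cite{BGM2}. We are not aware of an earlier uniqueness theorem for a general discontinuous tensor from interior currents.

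There are two obstacles to such a theorem. The currents are only square integrable, so conditions on their derivatives have no meaning. In addition, the usual way of producing enough independent solutions is Runge approximation, which rests on unique continuation. For $n\ge3$ unique continuation can fail even for H\"older coefficients \cite{Plis}.

\subsection{Statement of Results}

Let $\|X\|_*$ denote the sum of the singular values of a matrix $X$. For $V=(v_1,\dots,v_N)$, let $DV$ be the $N\times n$ matrix with rows $\nabla v_i$. We consider the convex problem
\begin{equation}\label{min}
\text{minimize}\quad \F[V]=\int_\Omega\|DV\,H^{1/2}\|_*\,dx\quad\text{over }V\in H^1(\Omega;\R^N),\ V|_{\partial\Omega}=f .
\end{equation}

\begin{definition}\label{resolve}
A conductivity $\sigma$ \emph{generates} the pair $(f,H)$ if \eqref{bvp} and \eqref{data} hold. We say that $f$ \emph{resolves} $\sigma$ if this pair has the following properties.
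\begin{enumerate}
\item[(i)] $H$ is positive definite a.e., and $U$ is the unique solution of \eqref{min}.
\item[(ii)] No other conductivity generates $(f,H)$, and
\begin{equation}\label{formula}
\sigma=M^{-1/2}\big(M^{1/2}HM^{1/2}\big)^{1/2}M^{-1/2},\qquad M=DU^TDU .
\end{equation}
\end{enumerate}
\end{definition}

Put
\[
N_0=\tfrac12n(n+1)+1,\qquad N_1=\tfrac12n(n+3)-1 .
\]
The number $N_1$ is the dimension of the harmonic polynomials of degree at most two, modulo constants. For $n=2$ both numbers are $4$, and for $n=3$ they are $7$ and $8$. The main result places no restriction on the structure of $\sigma$.

\begin{theorem}\label{main}
Let $\sigma$ be any bounded, measurable, symmetric, positive semidefinite matrix function on $\Omega$. Let $f$ consist of the traces of the $N_0$ polynomials
\begin{equation}\label{poly}
x_j\ \ (1\le j\le n),\qquad x_jx_k\ \ (j<k),\qquad x_1^2-x_2^2 .
\end{equation}
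Then $f$ resolves $\sigma+tI$ for all $t>0$ outside a countable set. The same holds for any $N\ge N_0$ voltages whose harmonic extensions $h_i$ have linearly independent jets $(\nabla h_i,D^2h_i)$ at some point of $\Omega$.
\end{theorem}

The parameter $t$ has a physical meaning. In the quasi-static model of a body with unit permittivity, the potential satisfies $\nabla\cdot(\sigma+\partial_s)\nabla\phi=0$, where $s$ is time, and Amp\`ere's law gives access to the total current. Driving the body with $e^{ts}f_i$, or taking the Laplace transform of a transient, leads to \eqref{bvp} with coefficient $\sigma+tI$. In this model, seven fixed voltages and one rate $t$ drawn at random determine \emph{any} bounded measurable conductivity in $\R^3$ with probability one. Insulating inclusions of arbitrary measurable shape are allowed. For direct currents, the theorem says that the conductivities not resolved by \eqref{poly} meet each line parallel to $I$ in a countable set.

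No parameter is needed in the plane, or when unique continuation holds in the following sense.
\begin{itemize}
\item[(UC)] For a.e.\ $x\in\Omega$ and every sufficiently small ball $B$ centred at $x$: if $w\in H^1_0(\Omega)$ and $\int_\Omega\sigma\nabla w\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)$ vanishing on $B$, then $w=0$ in $\Omega\setminus B$.
\end{itemize}
Lipschitz conductivities satisfy (UC), as one sees by extending $w$ by zero and applying \cite{GL}. Crossing one interface at a time gives the same for conductivities that are Lipschitz between finitely many disjoint closed Lipschitz hypersurfaces.

We call $f_1,\dots,f_N$ \emph{random} if they are independent, with a law that gives measure zero to every proper closed subspace of $H^{1/2}(\partial\Omega)$. An example is the law of $\sum_k2^{-k}\xi_k\varphi_k$, where the $\xi_k$ are independent standard Gaussians and the $\varphi_k$ are unit vectors with dense span.

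\begin{theorem}\label{dc}
Let $\sigma$ be a conductivity.
\begin{enumerate}
\item[(a)] If $n=2$, any four voltages that are linearly independent modulo constants resolve $\sigma$.
\item[(b)] If $\sigma$ satisfies (UC) and $N_0\le N\le N_1$, then $N$ random voltages resolve $\sigma$ almost surely.
\end{enumerate}
\end{theorem}

The competitors in (b) need not satisfy (UC). Part (a) has no literal analogue for $n\ge3$: if $\sigma=I$ and the voltages are any number of harmonic polynomials in $x_1,x_2$, then $\sigma_{nn}$ can be changed without affecting the currents.

One can also work with Euclidean magnitudes, as in \cite{NTT}. Note that $J_i+J_k$ is the current produced by $f_i+f_k$.

\begin{theorem}\label{mag}
Let $n\ge3$, and take $N=N_1$ in Theorem \ref{main} or in Theorem \ref{dc}(b). Then $f$ and the magnitudes $|J_i|$, $|J_i+J_k|$ determine the conductivity among all conductivities, for all but countably many $t$ in the first case and almost surely in the second.
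\end{theorem}

We replace derivatives of the currents by a blow-up of their whole linear span at a Lebesgue point of $\sigma$. If no current in the span vanishes too fast, the limit is an $N$-dimensional space of polynomial fields, and a dimension count identifies the conformal class. A current that vanishes too fast is detected by a matrix that depends holomorphically on $1/t$, and this is what allows us to dispense with unique continuation.

Several ingredients have antecedents. The use of linear and quadratic solutions comes from the smooth theory \cite{BU,BGM1}. Holomorphic dependence on a frequency, and random boundary values, were used by Alberti \cite{Al1,Al2} to enforce pointwise constraints on classical derivatives of solutions. The three-ball argument is of the type introduced by Simon \cite{Simon}. The duality proof of Runge approximation is due to Lax \cite{Lax}, and the functional \eqref{KV} is a form of that of Kohn and Vogelius \cite{KV}.

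Section \ref{sec2} sets up the variational problem and treats the conformal factor. Section \ref{sec3} contains the local analysis. In section \ref{sec4} we prove uniqueness under a bound on the order of vanishing, together with a local formula for the conformal class and convergence for noisy data. Section \ref{sec5} verifies that bound and completes the proofs.

\section{A Least Gradient Problem for the Full Tensor}\label{sec2}

We write $\bJ$ for the $N\times n$ matrix with rows $J_i$, so that $H=\bJ^T\bJ$ and $DU=-\bJ\sigma^{-1}$. We always have $N\ge n$. Since the currents are divergence free, the number
\begin{equation}\label{P}
P=-\sum_i\int_\Omega J_i\cdot\nabla v_i\,dx
\end{equation}
is the same for all $V\in H^1$ with trace $f$.

\begin{lemma}\label{calib}
If $\sigma$ generates $(f,H)$, then $U$ solves \eqref{min}. If moreover $H>0$ a.e., then every solution $V$ of \eqref{min} satisfies $\nabla v_i=-SJ_i$ for all $i$, with one measurable symmetric matrix function $S$.
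\end{lemma}

\begin{proof}
At each point take a polar decomposition $\bJ=RH^{1/2}$ with $R^TR=I$. Take also a singular value decomposition $X=DVH^{1/2}=\sum_ks_ka_kb_k^T$. Then
\[
-\sum_iJ_i\cdot\nabla v_i=-\tr(R^TX)=-\sum_ks_k\,a_k\cdot Rb_k\le\|X\|_* .
\]
Equality means that $a_k=-Rb_k$ whenever $s_k>0$. Equivalently, $X=-RT$ with $T$ symmetric and positive semidefinite. Thus $\F[V]\ge P$. For $V=U$ equality holds, with $T=H^{1/2}\sigma^{-1}H^{1/2}$. Any other minimizer must also give equality a.e. If $H>0$, this yields $DV=-\bJ S$ with $S=H^{-1/2}TH^{-1/2}$.
\end{proof}

The main task is to show that $S$, which may be unbounded, is a scalar multiple of $\sigma^{-1}$. The next lemma then finishes the argument. It takes the place of the analysis of level sets in \cite{NTT,HMN}.

\begin{lemma}\label{scalar}
Let $u\in H^1(\Omega)$ be a real solution of $\nabla\cdot\sigma\nabla u=0$. If $v\in H^1_0(\Omega)$ and $\nabla v=h\nabla u$ for a real measurable function $h$, then $v=0$.
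\end{lemma}

\begin{proof}
Extend $v$ by zero, and extend $u$ to an element of $H^1(\R^n)$. Put $\chi(s)=s^2/(1+s^2)$ and $X=\chi(v)\nabla u\in L^2(\R^n)$. In the sense of distributions,
\[
\partial_jX_k-\partial_kX_j=\chi'(v)(\partial_jv\,\partial_ku-\partial_kv\,\partial_ju)=0 .
\]
The first equality follows by approximating $\chi(v)$ and $u$ in $H^1$ by smooth functions. Hence $X=\nabla w$ with $w\in H^1_{loc}(\R^n)$.

Since $\partial\Omega$ is connected and Lipschitz, the set $\R^n\setminus\overline\Omega$ is connected. The field $X$ vanishes there, so after subtracting a constant we have $w\in H^1_0(\Omega)$. Testing the equation with $w$ gives
\[
\int_\Omega\chi(v)\,\sigma\nabla u\cdot\nabla u\,dx=0 .
\]
Thus $\nabla u$, and with it $\nabla v$, vanishes a.e.\ on $\{v\ne0\}$. Also $\nabla v=0$ a.e.\ on $\{v=0\}$. Therefore $v=0$.
\end{proof}

\section{Preliminaries for Measurable Conductivities}\label{sec3}

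We use the averaged norms
\[
\|F\|_{x,r}=\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|F|^2\Big)^{1/2},
\]
and write $\|F\|_r$ and $B_r$ when the centre is fixed. A Lebesgue point of $F$ is a point where $\|F-F(x)\|_{x,r}\to0$.

\subsection{Decay at a Lebesgue Point}

For later use we allow complex coefficients and solutions in this subsection. Let $\A_K$ be the set of complex symmetric matrices $\gamma$ with $\operatorname{Re}\gamma\ge K^{-1}I$ and operator norm at most $K$. A $\gamma$-solution is an $H^1$ solution of $\nabla\cdot\gamma\nabla u=0$.

\begin{lemma}\label{compact}
Let $\gamma_k:B\to\A_K$ converge in measure on a ball $B$ to a constant $\gamma_0$. If the $\gamma_k$-solutions $u_k$ converge weakly to $u$ in $H^1(B)$, then $u$ is a $\gamma_0$-solution and $u_k\to u$ in $H^1_{loc}(B)$.
\end{lemma}

\begin{proof}
For each fixed $F\in L^2$ we have $\gamma_kF\to\gamma_0F$ in $L^2$, so the equation passes to the limit. Let $d_k=u_k-u$, and let $\eta$ be a real cutoff function. Testing the equation for $u_k$ with $\eta^2\bar d_k$ gives
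\[
K^{-1}\int\eta^2|\nabla d_k|^2\le\Big|\int2\eta\,\bar d_k\,\gamma_k\nabla u_k\cdot\nabla\eta\Big|+\Big|\int\eta^2\gamma_k\nabla u\cdot\nabla\bar d_k\Big| .
\]
The first term tends to zero by Rellich's theorem, and the second by weak convergence.
\end{proof}

Let $\G$ be the complex space of gradients of harmonic polynomials of degree at most two. It has dimension $N_1$. Let $\Pi_r$ be the orthogonal projection of $L^2(B_r;\C^n)$ onto $\G$. The radial field $y\mapsto y-x$ is orthogonal to $\G$ on every ball centred at $x$.

\begin{lemma}\label{three}
Let $m\ge1$ be an integer and put $\beta=m+\frac12$. There are $\theta\in(0,\frac1{16})$ and $\delta>0$, depending only on $n,K,m$, such that the following statements hold whenever $\gamma:B_r\to\A_K$, $\gamma_0\in\A_K$ and $\|\gamma-\gamma_0\|_r\le\delta$.
\begin{enumerate}
\item[(i)] If $u$ is a $\gamma$-solution in $B_r$ with $\|\nabla u\|_{\theta r}>\theta^\beta\|\nabla u\|_r$, then $\|\nabla u\|_{\theta^2r}\ge2\theta^\beta\|\nabla u\|_{\theta r}$.
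\item[(ii)] If $m=1$, the hypothesis of (i) also implies $\Pi_{\theta r}\nabla u\ne0$.
\item[(iii)] Let $m=1$. Let $p$ be a polynomial $\gamma_0$-solution of degree at most two, and let $w$ be the $\gamma$-solution in $B_r$ with the boundary values of $p$. Then
\[
\|\nabla w\|_r\ge\tfrac12\|\nabla p\|_r,\qquad\|\nabla w\|_{\theta r}\ge2\theta^{3/2}\|\nabla w\|_r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take the centre to be $0$ and $r=1$. The constants $c,C$ depend only on $n,K,m$. We choose $\theta$ first and $\delta$ afterwards.

Normalize $\|\nabla u\|_1=1$. Let $u_0$ be the $\gamma_0$-solution in $B_{1/2}$ with the boundary values of $u$. The energy estimate gives
\[
\|\nabla u-\nabla u_0\|_{1/2}\le K\|(\gamma-\gamma_0)\nabla u\|_{1/2}.
\]
The right side tends to zero with $\delta$, uniformly in $u,\gamma,\gamma_0$. Indeed, along any sequence with $\delta\to0$, Lemma \ref{compact} provides a subsequence on which $\nabla u$ converges strongly in $L^2(B_{1/2})$.

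The Taylor polynomial $p$ of $u_0$ of degree $m+1$ is a $\gamma_0$-solution. Interior estimates give $|\nabla u_0(y)-\nabla p(y)|\le C|y|^{m+1}$ in $B_{1/4}$. Hence, if $\delta$ is small in terms of $\theta$,
\begin{equation}\label{taylor}
\|\nabla u-\nabla p\|_s\le Cs^{m+1}\qquad\text{for }s=\theta\text{ and }s=\theta^2 .
\end{equation}
Suppose that $a=\|\nabla u\|_\theta>\theta^{m+1/2}$. Then \eqref{taylor} gives
\[
\|\nabla u-\nabla p\|_\theta\le C\theta^{1/2}a,\qquad\|\nabla u-\nabla p\|_{\theta^2}\le C\theta^{m+3/2}a .
\]
In particular $\|\nabla p\|_\theta\ge a/2$ for small $\theta$. Since $\nabla p$ has degree at most $m$, we have $\|\nabla p\|_{\theta^2}\ge c\theta^m\|\nabla p\|_\theta$. Therefore
\[
\|\nabla u\|_{\theta^2}\ge\big(\tfrac c2\theta^m-C\theta^{m+3/2}\big)a\ge2\theta^{m+1/2}a
\]
for small $\theta$. This proves (i).

For (ii), write $p=p_0+\kappa|y|^2$ with $\Delta p_0=0$. The equation for $p$ reads $2\kappa\tr\gamma_0=-\tr(\gamma_0D^2p_0)$. Since $|\tr\gamma_0|\ge n/K$, we get $|\kappa|\le C|D^2p_0|$. It follows that $\|\Pi_\theta\nabla p\|_\theta=\|\nabla p_0\|_\theta\ge c\|\nabla p\|_\theta$. Hence $\|\Pi_\theta\nabla u\|_\theta\ge(c/2-C\theta^{1/2})a>0$ for small $\theta$.

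In (iii), the energy estimate gives $\|\nabla w-\nabla p\|_1\le C\delta\|\nabla p\|_1$. Constant and linear fields are orthogonal on balls centred at $0$, so $\|\nabla p\|_\theta\ge\theta\|\nabla p\|_1$. For small $\delta$ we obtain the first inequality, and also $\|\nabla w\|_\theta\ge\frac\theta2\|\nabla w\|_1$. Finally, $\theta/2\ge2\theta^{3/2}$.
\end{proof}

Let $x$ be a Lebesgue point of $\gamma$, and fix $m$. Choose $r_0$ so that $B(x,r_0)\Subset\Omega$ and $\|\gamma-\gamma(x)\|_{x,r}\le\delta$ for all $r\le r_0$. Put $r_j=\theta^jr_0$. We call a $\gamma$-solution in $B(x,r_0)$ \emph{slow at level $j$} if
\[
\|\nabla u\|_{r_{j+1}}>\theta^\beta\|\nabla u\|_{r_j}.
\]
This is an open condition on $u$. By Lemma \ref{three}(i), a solution that is slow at one level is slow at all later levels, and then $r_j^{-\beta}\|\nabla u\|_{r_j}\to\infty$. If $u$ is slow at no level, this sequence is nonincreasing. Consequently
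\begin{equation}\label{Z}
Z:=\{u:\ \|\nabla u\|_{x,r}=O(r^\beta)\text{ as }r\to0\}=\{u:\ u\text{ is slow at no level}\}.
\end{equation}
The first description shows that $Z$ is a linear space, and the second shows that it is closed.

\subsection{Blow-up of a Family of Currents}

We return to a real conductivity $\sigma$. For a vector $c$ with $N$ components we write $u_c=\sum c_iu_i$.

\begin{definition}
The currents have \emph{order at most $m$} at $x$ if there is no $c\ne0$ with $\|\nabla u_c\|_{x,r}=O(r^{m+1/2})$ as $r\to0$.
\end{definition}

It makes no difference whether $c$ is real or complex. The set of pairs $(x,f)$ at which this condition fails is Borel. Indeed, it is the union over $k$ of the closed sets on which $\operatorname{dist}(x,\partial\Omega)\ge1/k$ and some unit vector $c$ satisfies $\|\nabla u_c\|_{x,r}\le kr^{m+1/2}$ for all $r<1/k$.

When the order at $x$ is finite, $\|\cdot\|_{x,r}$ is a Hilbert norm on the $N$-dimensional real span of the currents. We let $J_r^1,\dots,J_r^N$ be any orthonormal basis for it.

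\begin{lemma}\label{blow}
Let $x$ be a Lebesgue point of $\sigma$ at which the currents have order at most $m$. Every sequence $r\to0$ has a subsequence along which
\[
J_r^l(x+ry)\longrightarrow\sigma(x)\nabla p^l(y)\quad\text{in }L^2(B_1),\qquad l=1,\dots,N .
\]
Here the $p^l$ are polynomial $\sigma(x)$-solutions of degree at most $m+1$, linearly independent modulo constants.
\end{lemma}

\begin{proof}
By \eqref{Z}, the open sets $\{c:u_c\text{ is slow at level }j\}$ cover the unit sphere of $\R^N$. They increase with $j$, so one of them, say that of level $j_0$, contains the sphere. It follows that
\[
\|\nabla u_c\|_{Rr}\le CR^{m+1/2}\|\nabla u_c\|_r\qquad\text{for all }c,\quad R\ge1,\quad Rr\le r_{j_0}.
\]
Write $J_r^l(x+ry)=\sigma(x+ry)\nabla p_r^l(y)$, where $p_r^l$ has mean zero on $B_1$. The functions $p_r^l$ are $\sigma(x+r\,\cdot)$-solutions, and $\|\nabla p_r^l\|_{0,R}\le CR^{m+1/2}$ for $1\le R\le r_{j_0}/r$.

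By Lemma \ref{compact} and a diagonal argument, a subsequence converges in $H^1_{loc}(\R^n)$ to entire $\sigma(x)$-solutions $p^l$ with the same growth. By Liouville's theorem these are polynomials of degree at most $m+1$. The convergence is strong on $B_1$, so the limiting fields are orthonormal there, and hence independent.
\end{proof}

\begin{lemma}\label{algebra}
Let $\sigma_0>0$ and $S$ be constant real symmetric matrices, with $S\notin\R\sigma_0^{-1}$. Let $\mathcal P$ be the space of polynomial $\sigma_0$-solutions $p$, modulo constants, for which $S\sigma_0\nabla p$ is a gradient. The elements of $\mathcal P$ of degree at most two form a space of dimension at most $N_0-1$. If $n=2$, there are no other elements.
\end{lemma}

\begin{proof}
The matrix $A=S\sigma_0$ is not scalar. For symmetric $Q$ put $L(Q)=AQ-QA^T$. A polynomial lies in $\mathcal P$ exactly when its Hessian takes values in
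\[
\mathcal Q=\{Q:\ L(Q)=0,\ \tr(\sigma_0Q)=0\}.
\]
Choose $v$ such that $v$ and $Av$ are independent, and complete them to a basis by $w_3,\dots,w_n$. With the notation $a\wedge b=ab^T-ba^T$,
\[
L(vv^T)=Av\wedge v,\qquad L(vw_k^T+w_kv^T)=Av\wedge w_k+Aw_k\wedge v .
\]
The first matrix is a nonzero element of $\R^n\wedge v$, and the other $n-2$ are independent modulo $\R^n\wedge v$. So $L$ has rank at least $n-1$. Its kernel contains $\sigma_0^{-1}$, which violates the trace condition. Hence
\[
\dim\mathcal Q\le\tfrac12n(n+1)-(n-1)-1=\tfrac12n(n-1).
\]
Adding the $n$ linear functions gives the bound $N_0-1$.

If $n=2$, then $\dim\mathcal Q\le1$. A nonzero $Q\in\mathcal Q$ is indefinite, hence invertible. If $D^2p=\varphi(y)Q$, the symmetry of third derivatives makes $\nabla\varphi$ parallel to both rows of $Q$. So $\varphi$ is constant.
\end{proof}

\section{Uniqueness and Recovery of the Conformal Class}\label{sec4}

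Throughout this section we assume one of the following conditions.
\begin{enumerate}
\item[(R1)] $N\ge N_0$, and the currents have order at most $1$ at a.e.\ point.
\item[(R2)] $n=2$, $N\ge4$, and the currents have finite order at a.e.\ point.
\end{enumerate}
Lemmas \ref{blow} and \ref{algebra} then have the following consequence. At a.e.\ $x$, for every blow-up $p^1,\dots,p^N$ and every constant symmetric matrix $S$,
\begin{equation}\label{key}
S\sigma(x)\nabla p^l\text{ is a gradient for all }l\quad\Longleftrightarrow\quad S\in\R\,\sigma(x)^{-1}.
\end{equation}

\subsection{The Conformal Class}

The conformal class can be computed locally, without differentiating the currents. Define a quadratic form on constant symmetric matrices by
\[
q_{x,r}(S)=\sum_{l=1}^N\ \min_{v\in H^1(B(x,r))}\|SJ_r^l-\nabla v\|_{x,r}^2 .
\]

\begin{proposition}
Let $S_r$ minimize $q_{x,r}$ among symmetric matrices with Hilbert--Schmidt norm $|S|=1$ and $\tr S\ge0$. Then $S_r\to\sigma(x)^{-1}/|\sigma(x)^{-1}|$ as $r\to0$, for a.e.\ $x$.
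\end{proposition}

\begin{proof}
Gradients form a closed subspace of $L^2(B_1;\R^n)$. Along a subsequence given by Lemma \ref{blow}, $q_{x,r}(S)$ therefore converges, uniformly for $|S|=1$, to the sum of the squared distances of the fields $S\sigma(x)\nabla p^l$ from this subspace. By \eqref{key}, the limit vanishes exactly on $\R\sigma(x)^{-1}$. Every limit point of $S_r$ thus lies on this line, and the normalization identifies it.
\end{proof}

For the variational problem we need a version of \eqref{key} that applies to variable matrices with no integrability at all.

\begin{proposition}\label{rigid}
The matrix $H$ is positive definite a.e. If $S$ is a measurable real symmetric matrix function such that each $SJ_i$ is the gradient of an $H^1$ function, then $S=h\sigma^{-1}$ a.e.\ for a scalar function $h$.
\end{proposition}

\begin{proof}
Let $E(x)$ be the orthogonal projection onto $\ker H(x)$. It is bounded and measurable, and $EJ_i=0$ for all $i$. Blowing up at a Lebesgue point of $E$ gives $E(x)\sigma(x)\nabla p^l=0$ for all $l$. By \eqref{key}, $E(x)$ is a multiple of an invertible matrix. It annihilates a nonzero field, so $E(x)=0$. Thus $H>0$ a.e.

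Now let $x$ be a point where \eqref{key} holds and $H(x)>0$, and which is a Lebesgue point of $\sigma$ and of all the $L^2$ fields $J_i$ and $SJ_i$. Choose constant linear combinations $Y^1,\dots,Y^n$ of the currents with $Y^j(x)=e_j$. The rescaled fields $Y_r^j(y)=Y^j(x+ry)$ are divergence free, and
\[
Y_r^j\to e_j,\qquad S(x+r\,\cdot)Y_r^j\to S(x)e_j\qquad\text{in }L^2(B_1).
\]
Pass to a sequence given by Lemma \ref{blow}, and fix $l$. By hypothesis, $(SJ_r^l)(x+ry)=\nabla w_r(y)$ for some real $w_r\in H^1(B_1)$. We have no uniform bound for $\nabla w_r$. However, the symmetry of $S$ gives
\[
g_r^j:=Y_r^j\cdot\nabla w_r=\big(S(x+r\,\cdot)Y_r^j\big)\cdot J_r^l(x+r\,\cdot)\longrightarrow g^j\quad\text{in }L^1(B_1),
\]
where $g=S(x)\sigma(x)\nabla p^l$. We claim that the polynomial field $g$ is a gradient.

Put $\psi_r=\exp(\mathrm iw_r)$. Since $\nabla\cdot(\psi_rY_r^j)=\mathrm i\psi_rg_r^j$, we have
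\[
\partial_j\psi_r=\mathrm i\psi_rg_r^j+\nabla\cdot\big(\psi_r(e_j-Y_r^j)\big).
\]
Fix $1<s<n/(n-1)$. The first term on the right is bounded in $L^1$, hence precompact in $W^{-1,s}(B_1)$, and the same is true of $\psi_r$. The second term tends to zero in that space. By the inequality of Ne\v cas,
\[
\|\psi\|_{L^s}\le C\big(\|\psi\|_{W^{-1,s}}+\|\nabla\psi\|_{W^{-1,s}}\big),
\]
a subsequence of $\psi_r$ converges in $L^s$ and a.e. The limit satisfies $|\psi|=1$ and $\nabla\psi=\mathrm i\psi g$, so it is smooth. Cross differentiation gives $\psi(\partial_kg^j-\partial_jg^k)=0$, which proves the claim.

Since $l$ was arbitrary, \eqref{key} shows that $S(x)\in\R\sigma(x)^{-1}$.
\end{proof}

\subsection{Uniqueness in the Variational Problem}

\begin{theorem}\label{unique}
Under (R1) or (R2), the voltages $f$ resolve $\sigma$.
\end{theorem}

\begin{proof}
By Proposition \ref{rigid}, $H>0$ a.e. By Lemma \ref{calib}, $U$ solves \eqref{min}, and any solution $V$ has $\nabla v_i=-SJ_i$ with $S$ symmetric. Proposition \ref{rigid} gives $\nabla v_i=h\nabla u_i$. Lemma \ref{scalar}, applied to $v_i-u_i$, shows that $V=U$.

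From $H=\sigma M\sigma$ we get $M>0$ and $(M^{1/2}\sigma M^{1/2})^2=M^{1/2}HM^{1/2}$. Taking the positive square root gives \eqref{formula}. If $\tilde\sigma$ also generates $(f,H)$, its potentials solve \eqref{min} by Lemma \ref{calib}, and so they equal $U$. Then $H=\tilde\sigma M\tilde\sigma$, and $\tilde\sigma$ is given by the same formula.
\end{proof}

\begin{proposition}\label{magprop}
Let $n\ge3$, and assume (R1) with $N=N_1$. If a conductivity $\tilde\sigma$ gives the same magnitudes $|J_i|$ and $|J_i+J_k|$ for the voltages $f$, then $\tilde\sigma=\sigma$.
\end{proposition}

\begin{proof}
The two families of currents have the same Gram matrix, and the $J_i$ span $\R^n$ a.e. Hence $\tilde J_i=RJ_i$ for a measurable orthogonal matrix $R$. Thus $\nabla\tilde u_i=A\nabla u_i$, where $A=\tilde\sigma^{-1}R\sigma$ is bounded.

Blow up at a Lebesgue point of $A$. Each $A(x)\nabla p^l$ is an $L^2$ limit of gradients, and is therefore a gradient. Since $N=N_1$, the $p^l$ span all polynomial $\sigma(x)$-solutions of degree at most two, modulo constants. So $A(x)Q$ is symmetric for every symmetric $Q$, real or complex, with $\tr(\sigma(x)Q)=0$.

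Taking $Q=\zeta\zeta^T$ shows that the cone $\{\zeta\in\C^n:\sigma(x)\zeta\cdot\zeta=0\}$ lies in the union of the eigenspaces of $A(x)$. For $n\ge3$ this cone is irreducible and spans $\C^n$, so $A(x)$ is scalar. Lemma \ref{scalar} now gives $\tilde u_i=u_i$, and hence $A=I$. Thus $\tilde\sigma=R\sigma$, so $\tilde\sigma^2=\tilde\sigma^T\tilde\sigma=\sigma^2$ and $\tilde\sigma=\sigma$.
\end{proof}

\subsection{Noisy Data}

For noisy data it is convenient to keep the resistivity $\tau$ as an unknown. The functional
\begin{equation}\label{KV}
\mathcal E_H[\tau,V]=\frac12\int_\Omega\Big(\sum_i\tau^{-1}\nabla v_i\cdot\nabla v_i+\tr(\tau H)\Big)dx
\end{equation}
is jointly convex. Taking the pointwise infimum over all $\tau>0$ gives $\F$. For $N=1$, taking it only over multiples of $\sigma_0^{-1}$ gives the functional of Theorem \ref{old}.

\begin{proposition}
Let $K^{-1}I\le\sigma\le KI$ and $\|H_k-H\|_{L^1}\le\delta_k\to0$. Suppose that $(\tau_k,V_k)$ minimizes $\mathcal E_{H_k}$, up to an error $\delta_k$, subject to $K^{-1}I\le\tau\le KI$ and $V|_{\partial\Omega}=f$. Then
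\[
\|DV_k\,\tau_k^{-1}+\bJ\|_{L^2}\le C\delta_k^{1/2},\qquad V_k\rightharpoonup U\ \text{ in }H^1,\qquad\tau_k\overset{*}{\rightharpoonup}\sigma^{-1}\ \text{ in }L^\infty .
\]
If $\tau$ is further restricted to an $L^1$-compact set containing $\sigma^{-1}$, such as a ball of $BV$, then $\tau_k\to\sigma^{-1}$ in $L^1$.
\end{proposition}

\begin{proof}
By \eqref{P},
\[
\mathcal E_H[\tau,V]=P+\frac12\sum_i\int_\Omega|\tau^{-1/2}\nabla v_i+\tau^{1/2}J_i|^2dx .
\]
Also $|\mathcal E_{H_k}-\mathcal E_H|\le C\delta_k$ on the constraint set. Comparison with $(\sigma^{-1},U)$ gives the estimate, and with it a bound for $V_k$ in $H^1$. Any weak limit $(\tau,V)$ satisfies $DV=-\bJ\tau$. Proposition \ref{rigid} and Lemma \ref{scalar} give $V=U$, and then $H>0$ gives $\tau=\sigma^{-1}$. The same argument applies on the restricted set, where compactness makes the convergence strong.
\end{proof}

\section{Choosing the Boundary Voltages}\label{sec5}

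It remains to verify (R1) or (R2).

\subsection{Arbitrary Measurable Conductivities}

\begin{proposition}\label{holo}
Let $\varepsilon$ be a conductivity whose currents for the voltages $f$ have order at most $1$ a.e. Let $\sigma\ge0$ be bounded, measurable and symmetric. Then for all but countably many $t>0$, the currents of $\sigma+t\varepsilon$ for the same voltages have order at most $1$ a.e.
\end{proposition}

\begin{proof}
The coefficients $\sigma+t\varepsilon$ and $\gamma_z=\varepsilon+z\sigma$ have the same solutions when $z=1/t$. Fix a compact interval $\mathcal I\subset(0,\infty)$. Choose a bounded open rectangle $D\subset\C$ that contains $0$ and $\{1/t:t\in\mathcal I\}$, and that extends only slightly to the left of $0$. Then there is one $K$ such that $\gamma_z$ takes values in $\A_K$ for all $z\in D$. By the Lax--Milgram theorem, the $\gamma_z$-solutions $u_i^z$ with boundary values $f_i$ are bounded holomorphic functions of $z\in D$ with values in $H^1(\Omega)$.

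Fix a Lebesgue point $x$ of $\varepsilon$ and $\sigma$ at which the currents of $\varepsilon$ have order at most $1$. Take $m=1$. The radii $r_j$ of section \ref{sec3} can be chosen independently of $z\in D$. Let $Z_z$ be the space \eqref{Z} for $\gamma_z$. We shall construct a holomorphic family of linear maps $T(z):\C^N\to\G$ such that
\begin{equation}\label{T}
u_c^z\in Z_z\quad\Longleftrightarrow\quad T(z)c=0 .
\end{equation}

\emph{Step 1: a space of slow solutions.} Write $g\in\G$ as $\nabla p$ with $p(x)=0$. The polynomial
\[
p_z(y)=p(y)-\frac{\tr(\gamma_z(x)D^2p)}{2\tr\gamma_z(x)}\,|y-x|^2
\]
is a $\gamma_z(x)$-solution, and $\|\nabla p_z\|_{r_0}\ge\|g\|_{r_0}$ by orthogonality. Let $w^z[g]$ be the $\gamma_z$-solution in $B(x,r_0)$ with boundary values $p_z$. It is linear in $g$ and holomorphic in $z$. By Lemma \ref{three}(iii),
\begin{equation}\label{w}
\|\nabla w^z[g]\|_{r_0}\ge\tfrac12\|g\|_{r_0},\qquad\|\nabla w^z[g]\|_{r_1}\ge2\theta^{3/2}\|\nabla w^z[g]\|_{r_0}.
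\end{equation}
For $g\ne0$, the solution $w^z[g]$ is therefore slow at every level. By Lemma \ref{three}(ii), the map $g\mapsto\Pi_{r_j}\nabla w^z[g]$ is injective for each $j\ge1$, and so it is an automorphism of $\G$.

\emph{Step 2: matching at scale $r_j$.} By Step 1 there is a unique linear map $T_j(z):\C^N\to\G$ with
\[
\Pi_{r_j}\nabla\big(u_c^z-w^z[T_j(z)c]\big)=0\qquad\text{for all }c,
\]
and it is holomorphic in $z$. Abbreviate $u=u_c^z$ and $w=w^z[T_j(z)c]$. By Lemma \ref{three}(ii), $u-w$ is not slow at level $j-1$. Hence it is not slow at any earlier level. At level $0$ this fact and \eqref{w} give
\[
2\theta^{3/2}\|\nabla w\|_{r_0}\le\|\nabla w\|_{r_1}\le\|\nabla u\|_{r_1}+\theta^{3/2}\big(\|\nabla u\|_{r_0}+\|\nabla w\|_{r_0}\big).
\]
Absorbing the last term and using \eqref{w} again, we obtain $\|T_j(z)c\|_{r_0}\le C|c|$, with $C$ independent of $j$ and $z$.

\emph{Step 3: the limit.} By Montel's theorem, a subsequence of $T_j$ converges on $D$ to a holomorphic $T$. Failure to be slow at a given level is a closed condition. Hence $u_c^z-w^z[T(z)c]$ is slow at no level, and so it belongs to $Z_z$. Since $Z_z$ is a linear space that contains $w^z[g]$ only for $g=0$, we obtain \eqref{T}.

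\emph{Step 4: the exceptional set.} By the choice of $x$ and \eqref{T}, the map $T(0)$ is injective. Some $N\times N$ minor of $T$ is thus not identically zero, and its zeros in $D$ are isolated. Let $E_t\subset\Omega$ be the Borel set where the currents of $\sigma+t\varepsilon$ fail to have order at most $1$. We have shown that a.e.\ $x$ belongs to $E_t$ for only finitely many $t\in\mathcal I$.

Suppose that $|E_{t_k}|\ge\eta>0$ for a sequence of distinct $t_k\in\mathcal I$. Since $|\Omega|<\infty$, the set of points lying in infinitely many $E_{t_k}$ would have measure at least $\eta$, a contradiction. So $|E_t|>0$ for only countably many $t\in\mathcal I$. Countably many intervals $\mathcal I$ cover $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon=I$. Its currents have order at most $1$ at $x$ exactly when the jets $(\nabla h_i,D^2h_i)(x)$ are linearly independent. By analyticity, independence at one point implies independence a.e. For the polynomials \eqref{poly} it holds everywhere. Proposition \ref{holo} gives (R1) for $\sigma+tI$ outside a countable set of $t$, and Theorem \ref{unique} applies.
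\end{proof}

\subsection{Direct Currents}

\begin{proof}[Proof of Theorem \ref{dc}(a)]
We use strong unique continuation in the plane \cite{Ale}: for a bounded measurable uniformly elliptic $\sigma$ on a planar domain, a solution with $u(y)-u(x)=O(|y-x|^k)$ for all $k$ is constant.

Fix $x\in\Omega$. The subspaces $C_m=\{c\in\R^4:\|\nabla u_c\|_{x,r}=O(r^{m+1/2})\}$ decrease with $m$. Local boundedness of solutions and the Poincar\'e inequality give
\[
\operatorname{osc}_{B(x,r)}u_c\le Cr\|\nabla u_c\|_{x,2r}.
\]
So if $c$ lies in every $C_m$, then $u_c$ is constant, and $c=0$ by the hypothesis on $f$. By finite dimensionality, $C_m=\{0\}$ for some $m$. Thus (R2) holds, and Theorem \ref{unique} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dc}(b)]
Fix a Lebesgue point $x$ of $\sigma$ at which (UC) holds. Take $m=1$, and take $r_0$ so small that (UC) applies to $B=B(x,r_0)$. Let $X$ be the Hilbert space of real $\sigma$-solutions in $B$ modulo constants, with the energy inner product.

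We first check that restrictions of solutions in $\Omega$ are dense in $X$. Let $u\in X$ be orthogonal to all of them. Define $w\in H_0^1(\Omega)$ by
\[
\int_\Omega\sigma\nabla w\cdot\nabla\varphi=\int_B\sigma\nabla u\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1_0(\Omega).
\]
Both sides vanish when $\varphi$ is a solution in $\Omega$, so the identity holds for all $\varphi\in H^1(\Omega)$. By (UC), $w\in H_0^1(B)$. Taking for $\varphi$ an extension of $u$ gives $\int_B\sigma\nabla u\cdot\nabla u=\int_B\sigma\nabla w\cdot\nabla u=0$. This proves density.

By Lemma \ref{three}(iii), $X$ has an $N_1$-dimensional subspace whose nonzero elements are slow. The closed subspace $Z$ of \eqref{Z} therefore has codimension at least $N_1$. By density, the voltages whose potentials belong to $Z$ form a closed subspace $W_x\subset H^{1/2}(\partial\Omega)$ of codimension at least $N_1$.

For $k\le N\le N_1$, the space $W_x+\operatorname{span}(f_1,\dots,f_{k-1})$ is closed and proper, so $f_k$ lies outside it almost surely. Hence the $f_i$ are almost surely independent modulo $W_x$. This says that the currents have order at most $1$ at $x$. By Fubini's theorem, (R1) holds almost surely, and Theorem \ref{unique} applies.
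\end{proof}

\begin{proof}[Proof of Theorem \ref{mag}]
The proofs of Theorems \ref{main} and \ref{dc}(b) establish (R1). Apply Proposition \ref{magprop}.
\end{proof}

\begin{remark}
The permittivity in Theorem \ref{main} need not be constant. Let $\varepsilon$ be any known conductivity matrix satisfying (UC). By the proof of Theorem \ref{dc}(b) and Proposition \ref{holo}, almost every choice of $N_0$ random voltages has the following property: for every bounded measurable $\sigma\ge0$, it resolves $\sigma+t\varepsilon$ for all but countably many $t>0$.
\end{remark}

\section{Conclusions}

The least gradient approach to CDII extends from a scalar factor to the whole conductivity tensor, and from H\"older to bounded measurable coefficients. One matrix-valued interior measurement defines a convex problem, and its unique minimizer gives the tensor. Diffusion tensor data are not needed.

Three limitations remain. For $n\ge3$ and conductivities without unique continuation, nothing is asserted at $t=0$ or at the countably many exceptional values of $t$, which depend on $\sigma$. The number $N_0$ of currents is not claimed to be minimal. Finally, for noisy data we obtain a rate for the currents, but only convergence for the conductivity.

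\begin{thebibliography}{99}

\bibitem{Al1} G.~S. Alberti, \emph{Enforcing local non-zero constraints in PDEs and applications to hybrid imaging problems}, Comm. Partial Differential Equations, 40 (2015); arXiv:1406.3248.

\bibitem{Al2} G.~S. Alberti, \emph{Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems}, Inverse Problems, 38 (2022); arXiv:2205.00994.

\bibitem{Ale} G.~Alessandrini, \emph{Strong unique continuation for general elliptic equations in 2D}, J. Math. Anal. Appl., 386 (2012), pp.~669--676.

\bibitem{BGM1} G.~Bal, C.~Guo, and F.~Monard, \emph{Inverse anisotropic conductivity from internal current densities}, Inverse Problems, 30 (2014); arXiv:1303.6665.

\bibitem{BGM2} G.~Bal, C.~Guo, and F.~Monard, \emph{Imaging of anisotropic conductivities from current densities in two dimensions}, SIAM J. Imaging Sci., 7 (2014); arXiv:1403.4964.

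\bibitem{BU} G.~Bal and G.~Uhlmann, \emph{Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions}, Comm. Pure Appl. Math., 66 (2013); arXiv:1111.5051.

\bibitem{GL} N.~Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J., 35 (1986), pp.~245--268.

\bibitem{HMN} N.~Hoell, A.~Moradifam, and A.~Nachman, \emph{Current density impedance imaging of an anisotropic conductivity in a known conformal class}, arXiv:1302.7044 (2013).

\bibitem{KV} R.~V. Kohn and M.~Vogelius, \emph{Relaxation of a variational method for impedance computed tomography}, Comm. Pure Appl. Math., 40 (1987), pp.~745--777.

\bibitem{Lax} P.~D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math., 9 (1956), pp.~747--766.

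\bibitem{NTT} A.~Nachman, A.~Tamasan, and A.~Timonov, \emph{Recovering the conductivity from a single measurement of interior data}, Inverse Problems, 25 (2009), 035014.

\bibitem{OA1} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint (2026), github.com/openai/math.

\bibitem{Plis} A.~Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys., 11 (1963), pp.~95--100.

\bibitem{Simon} L.~Simon, \emph{Isolated singularities of extrema of geometric variational problems}, in Harmonic Mappings and Minimal Immersions, Lecture Notes in Math. 1161, Springer, 1985, pp.~206--277.

\end{thebibliography}

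\end{document}
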